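# Existence and Semi-Stability of Discrete Embedded Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study embedded solitons (ESs) in the lattice model of a waveguide array with $\chi^{(2)}$ and $\chi^{(3)}$ nonlinearities, where they have so far been known from formal approximations and computation. First, we prove that fundamental ESs of the full model exist on an analytic hypersurface of parameters that reaches the anti-continuum limit. We also prove that ESs exist without any $\chi^{(3)}$ terms, contrary to earlier expectations. We then prove that, near this limit and under explicit nonresonance conditions, the fundamental ESs are semi-stable. If a small perturbation changes the norm by $\mu$, the excess norm $\mathcal E$ kept by the soliton obeys $\mathcal E'=-\Gamma\mathcal E^2$ to leading order, with a computed coefficient $\Gamma>0$. For $\mu>0$ it decays algebraically over distances much longer than $1/\mu$. For $\mu<0$ its magnitude grows, and there are arbitrarily small perturbations that leave a fixed neighborhood of the soliton at $z\sim1/(\Gamma|\mu|)$. These ESs are therefore spectrally stable but orbitally unstable.

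## 1. Introduction

A solitary wave is called *embedded* when its propagation constant lies in the spectrum of linear waves. Such a wave normally has an oscillating tail, which disappears only on a codimension-one set of parameters. Yang, Malomed and Kaup [1] introduced the notion. They argued that ESs are *semi-stable*: radiation carries a soliton with too much energy back to the ES, and drives one with too little away from it. Pelinovsky and Yang [2] derived the corresponding Riccati equation by a formal multiscale expansion. The existence of ESs in continuum models has an analytical theory, see [3–5], but we know of no proof of the semi-stability law.

On lattices, an explicit ES was found in a specially tuned model of Ablowitz–Ladik type [6]. Yagasaki, Champneys and Malomed [7] treated the $\chi^{(2)}:\chi^{(3)}$ waveguide array. They obtained codimension one by counting dimensions, found a formal solution with the Kerr term confined to one site, and computed branches of ESs. Their simulations suggested semi-stability. They found no ESs for purely quadratic nonlinearity and expected none.

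Susanto and Malomed [8] later developed averaging approximations for the same model. Their selection rule for narrow ESs also requires the cubic terms. From computed spectra and simulations they concluded that the narrow ESs are fully stable.

Here we decide these questions near the anti-continuum limit. We prove that the narrow ESs exist in the full model, and that other ESs exist in the purely quadratic one. The latter are lattice relatives of continuum solutions found numerically and by a WKB approximation in [9]. Our main result is a proof of the Riccati law for the narrow ESs, and hence of their orbital instability. All spectral properties that it needs are proved, and no Hamiltonian structure is assumed.

The existence proofs adapt the continuation method of MacKay and Aubry [10], with a rescaling that overcomes the resonance with the phonon band. The dynamical part follows the general scheme of radiation damping [11]. It uses a normal form in the manner of Shatah [12], Beceanu's treatment of a varying phase [13], and topological shooting as in [14].

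Section 2 introduces the model and Section 3 constructs the solitons. Section 4 treats the linearized problem, and Section 5 estimates the radiation. Semi-stability is established in Section 6, and Section 7 discusses the limits of the results.

## 2. The model

The fundamental-frequency (FF) and second-harmonic (SH) amplitudes satisfy [7]

$$
\begin{aligned}
&iu_n'+\tfrac12D(u_{n+1}+u_{n-1}-2u_n)+u_n^*v_n+\gamma_1(|u_n|^2+2|v_n|^2)u_n=0,\\
&iv_n'+\tfrac12\delta D(v_{n+1}+v_{n-1}-2v_n)+qv_n+\tfrac12u_n^2+2\gamma_2(|v_n|^2+2|u_n|^2)v_n=0,
\end{aligned}\tag{1}
$$

where $n\in\mathbb Z$, $D>0$, and the prime is $d/dz$. An ES is a nonzero localized solution $(U_ne^{ikz},V_ne^{2ikz})$ with real $U_n,V_n$, with $k>0$, and with $2k$ inside the SH band. We use the parameters

$$
K=k+D,\qquad h=D/K,\qquad c=\delta D/2,\qquad q-2k=2c(1-\cos p).
$$

The embedding condition is then $c\ne0$ and $0<p<\pi$. Removing the factors $e^{ikz}$ and $e^{2ikz}$ gives

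$$
\begin{aligned}
u_n'&=i\left[\tfrac12hK(u_{n+1}+u_{n-1})-Ku_n+u_n^*v_n+\gamma_1(|u_n|^2+2|v_n|^2)u_n\right],\\
v_n'&=i\left[c(v_{n+1}+v_{n-1}-2v_n\cos p)+\tfrac12u_n^2+2\gamma_2(|v_n|^2+2|u_n|^2)v_n\right].
\end{aligned}\tag{2}
$$

We write this as $\psi'=F(\psi)=\Lambda\psi+N_2(\psi)+N_3(\psi)$, where $\psi=(u,v)$ and the three terms have degrees one, two and three. The phase space is $\mathcal H=\ell^2(\mathbb Z;\mathbb C^2)$, regarded as a real Hilbert space with

$$
\langle\psi,\tilde\psi\rangle=\operatorname{Re}\sum_n(u_n\tilde u_n^*+2v_n\tilde v_n^*).
$$

The norm (energy) $E(\psi)=\|\psi\|^2$ is conserved, so all solutions are global. Equation (2) is invariant under $\psi\mapsto e^{i\theta S}\psi$, where $S=\operatorname{diag}(1,2)$. It is reversible, $F(\psi^*)=-F(\psi)^*$. If $\gamma_1=2\gamma_2$, it is also Hamiltonian with respect to the standard symplectic form.

## 3. Solitons near the anti-continuum limit

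### 3.1. The case of $\gamma_2\neq0$

At $h=c=0$, a state $(A,B)$ with $A>0$ on a single site is stationary if

$$
B+\gamma_1(A^2+2B^2)=K,\qquad A^2(1+8\gamma_2B)+4\gamma_2B^3=0.\tag{3}
$$

The solutions are parametrized by $s\in(0,1)$:

$$
B=-\frac{s}{8\gamma_2},\qquad A^2=\frac{sB^2}{2(1-s)},\qquad K=K(s)=B+\gamma_1B^2\frac{4-3s}{2(1-s)}.\tag{4}
$$

The $A$-derivative of the second equation in (3) is nonzero, so the Jacobian of (3) is invertible exactly when $dK/ds\ne0$. We assume this and $K>0$.

If $\gamma_1>0$, then $K(s)/s$ increases to $+\infty$. In that case every $K>0$ corresponds to exactly one $s$, and $dK/ds>0$ there.

Put $U_n=h^{|n|}a_{|n|}$, $V_n=h^{2|n|}b_{|n|}$ and $c=h^2\tilde c$. The stationary equations at $n=0$ are

$$
\begin{aligned}
&Kh^2a_1+\left[b_0+\gamma_1(a_0^2+2b_0^2)-K\right]a_0=0,\\
&2h^2\tilde c\,(h^2b_1-b_0\cos p)+\tfrac12a_0^2+2\gamma_2(b_0^2+2a_0^2)b_0=0.
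\end{aligned}
$$

For $n\ge1$ they are

$$
\begin{aligned}
&\tfrac12K(a_{n-1}+h^2a_{n+1})-Ka_n+h^{2n}\left[b_n+\gamma_1(a_n^2+2h^{2n}b_n^2)\right]a_n=0,\\
&\tilde c\,(b_{n-1}-2h^2b_n\cos p+h^4b_{n+1})+\tfrac12a_n^2+2\gamma_2h^{2n}(h^{2n}b_n^2+2a_n^2)b_n=0.
\end{aligned}
$$

The left-hand sides define a map from $(a,b,\tilde c)\in\ell^\infty\times\ell^\infty\times\mathbb R$ to $\ell^\infty\times\ell^\infty$. It is analytic in these unknowns and in $(h^2,K,p,\gamma_1,\gamma_2)$ for $|h|<1$. At $h=0$ it vanishes at

$$
a_n=2^{-n}A,\qquad b_n=4^{-n}B,\qquad \tilde c=-A^2/(8B).\tag{5}
$$

The linearized equations at (5) can be solved uniquely and boundedly, in the following order.

1. The equations at $n=0$ determine the variations of $a_0$ and $b_0$.
2. The FF equations determine those of $a_n$, $n\ge1$, by a recursion with ratio $1/2$.
3. The SH equation at $n=1$ determines that of $\tilde c$, since $B\neq0$.
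4. The other SH equations determine those of $b_n$, $n\ge1$.

The implicit function theorem now gives the following result.

**Theorem 1.** *Let $\gamma_2\ne0$ and $p\in(0,\pi)$, and let $A,B,K$ be given by (4), with $K>0$ and $dK/ds\neq0$. For all small $h=D/K>0$, system (1) has an even ES $\Phi=(U,V)$ at*

$$
\delta=-\frac{DA^2}{4BK^2}\left(1+O(h^2)\right).\tag{6}
$$

*This value is analytic in $(D,K,p,\gamma_1,\gamma_2)$. In the scaled variables the solution differs from (5) by $O(h^2)$, and it is the only even real solution near (5). Thus these ESs have codimension exactly one.*

For $\gamma_1>0$ and $K\to\infty$, the leading term of (6) reduces to the selection rule $K/D=2\gamma_2/(\delta\gamma_1)$ of [7]. For $D=10$, $k=50$, $\gamma_1=0.05$ and $\gamma_2=\pm0.05$, that rule gives $\delta=\pm0.333$. The leading term of (6) gives $0.345$ and $-0.317$, and the values computed in [7] are $0.347$ and $-0.319$.

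### 3.2. The case of $\gamma_1=\gamma_2=0$

Let $\delta<0$. We seek an even solution with $\cos p=h^2\beta$ and

$$
U_0=\sqrt{2|c|K}\,h^2a_0,\qquad U_n=\sqrt{2|c|K}\,h^{n-2}a_n\ \ (n\ge1),\qquad V_n=Kh^{2n-2}b_n\ \ (n\ge0).
$$

The FF equations at $n=0$, $n=1$ and $n\ge2$ become

$$
\begin{gathered}
a_1+a_0(b_0-h^2)=0,\qquad a_1(b_1-1)+\tfrac12h^2(a_2+h^2a_0)=0,\\
\tfrac12(a_{n-1}+h^2a_{n+1})-a_n+h^{2n-2}a_nb_n=0.
\end{gathered}
$$

The SH equations at $n=0$ and $n\ge1$ become

$$
2b_1-2\beta b_0=h^4a_0^2,\qquad b_{n-1}+h^4(b_{n+1}-2\beta b_n)=a_n^2.
$$

At $h=0$ they are solved by $a_0=-\frac12$, $a_n=2^{2-n}$ for $n\ge1$, $b_n=4^{1-n}$ and $\beta=\frac14$.

The linearization is again triangular. The FF equation at $n=1$ determines the variation of $b_1$, and the SH equation at $n=2$ then determines that of $a_2$. The FF equations for $n\ge2$ give the other $a_n$ with $n\ge1$, and the SH equations for $n\ge1$ give the other $b_n$. The two equations at $n=0$ give $a_0$ and $\beta$. Each step is bounded on $\ell^\infty$, so the implicit function theorem applies.

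**Theorem 2.** *Let $\gamma_1=\gamma_2=0$. For every $\delta<0$ and all small $h=D/(k+D)>0$, system (1) has an even ES at*

$$
q=2k+\delta D\left(1-\tfrac14h^2+O(h^4)\right).
$$

The SH component of this soliton has a single hump, while the FF component peaks at $n=\pm1$. It is therefore outside the ansatz of [8]. From now on, $\Phi$ denotes the soliton of Theorem 1.

## 4. The linearized problem

In this section $s,p,\gamma_1,\gamma_2$ are fixed and $h$ is small.

### 4.1. The central site

At $h=c=0$, put $u_0=ae^{i\varphi_1}$, $v_0=be^{i\varphi_2}$, $\varphi=\varphi_2-2\varphi_1$ and $E=a^2+2b^2$. Then

$$
\begin{gathered}
b'=\tfrac12a^2\sin\varphi,\qquad
\varphi'=\Big(\frac{a^2}{2b}-2b\Big)\cos\varphi+2\gamma_2(b^2+2a^2)-2\gamma_1E+2K,\\
\varphi_1'=b\cos\varphi+\gamma_1E-K.
\end{gathered}
$$

At fixed $E$, the equilibrium $(b,\varphi)=(B,0)$ has eigenvalues $\pm i\omega_0$, where

$$
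\omega_0^2=\frac{A^2}{8}\Big(16-6s+\frac{s}{1-s}\Big)>0.
$$

The equilibrium therefore continues in $E$. Along this family the derivatives of $b$, $a$ and $\varphi_1'$ are

$$
B_E=\frac{A^2}{2\omega_0^2}\Big(\frac{1-s}{2B}-2\gamma_1\Big),\qquad A_E=\frac{1-4BB_E}{2A},\qquad k_E=B_E+\gamma_1.
$$

Define

$$
r=s-\frac{2B}{K},\qquad \sigma=B_E-\frac{2BA_E}{A}+k_E\Big(\frac{2B}{K}+\frac{4B^2}{A^2}\Big).
$$

Our nonresonance conditions are

$$
\omega_0\ne K,\qquad\sigma\ne0,\qquad|r|\ne1,\qquad |r+r^{-1}-4\cos p|>2\ \text{ if }|r|>1.\tag{7}
$$

For $\gamma_1\ne0$, the first three conditions exclude only finitely many $s$. Indeed, $\omega_0^2/K^2$, $r$ and $A^2\sigma/B$ are rational in $s$. The first two tend to $0$ and $-2$ as $s\to0$, and the third tends to $1$ as $s\to1$.

The last condition holds whenever $r\cos p\le0$, hence on at least half of the band. It is vacuous if $\gamma_2<0<\gamma_1$ and $K\ge1/(4|\gamma_2|)$, because then $|r|<1$.

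### 4.2. The free half-lattices

Let $\Lambda_0$ be obtained from $\Lambda$ by cutting the bonds at $n=0$ and replacing the block at that site by $-I$. On each half-lattice, its FF and SH parts are

$$
\Lambda_1=i(\tfrac12hKJ_0-K),\qquad\Lambda_2=ic(J_0-2\cos p),
$$

where $J_0$ is the adjacency matrix of the half-line. Let $\rho$ be multiplication by $(1+|n|)^{-3}$. We call an operator $W$ *localized* if $\rho^{-1}W\rho^{-1}$ is bounded, and measure it in that norm.

We have

$$
(e^{itJ_0})_{nj}=\frac2\pi\int_0^\pi e^{2it\cos x}\sin nx\,\sin jx\,dx.
$$

One integration by parts and van der Corput's lemma bound this by $Cn^2j^2(1+|t|)^{-3/2}$. Hence $\rho(\nu-J_0)^{-1}\rho$ is bounded on $\mathbb C\setminus[-2,2]$, and for fixed $h$,

$$
\|\rho e^{z\Lambda_0}\rho\|\le C(1+z)^{-3/2},\qquad z\ge0.\tag{8}
$$

For functions on $[0,T]$, set

$$
\|x\|_T=\|x\|_{L^\infty\ell^2}+\|x\|_{L^6\ell^\infty}+\|\rho x\|_{L^2\ell^2}.
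$$

For any real function $\theta$, solutions of $x'=(\Lambda_0-i\theta'S)x+g_1+g_2$ satisfy

$$
\|x\|_T\le C\left(\|x(0)\|+\|\rho^{-1}g_1\|_{L^2\ell^2}+\|g_2\|_{L^1\ell^2}\right),\tag{9}
$$

with $C$ independent of $T$ and $\theta$.

To prove (9), remove $\theta$ by multiplying by $e^{i\theta S}$. The damped site $n=0$ is trivial. The free flow on $\mathbb Z$ maps $\ell^2$ boundedly into $L^6\ell^\infty$ [15], and odd reflection transfers this to the half-line. Estimate (8) and a $TT^*$ argument give the weighted bound for the free flow. Minkowski's inequality then handles $g_2$.

For $g_1$, the weighted bound follows from (8) and Young's inequality, and the $L^\infty\ell^2$ bound by duality. The $L^6\ell^\infty$ bound follows by composing the dual weighted bound with the free one and applying the Christ–Kiselev lemma [16]. That lemma says that an integral operator bounded from $L^2$ to $L^6$ stays bounded when its kernel is restricted to $t<z$.

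### 4.3. The spectrum

Let $L=F'(\Phi)$ and $m(x)=2\langle\Phi,x\rangle$. Phase invariance and norm conservation give $L(iS\Phi)=0$ and $m\circ L=0$.

For $x=(u,v)$ let $\ell(x)=\operatorname{Im}u_0/U_0$. Let $\chi$ be the vector whose only nonzero entry is $u_0=1/(2U_0)$. Then $\ell(iS\Phi)=m(\chi)=1$ and $m(iS\Phi)=0$. Define

$$
M_0x=Lx-\ell(x)\,iS\Phi-m(x)\chi.
$$

We have $M_0(iS\Phi)=-iS\Phi$ and $m\circ M_0=-m$. The operators $M_0$ and $L$ induce the same operator on $\ker m/\mathbb R\,iS\Phi$. Thus they have the same spectrum, with multiplicities, away from $0$ and $-1$. Both preserve parity in $n$. Spectra refer to the complexification of $\mathcal H$, on which the original multiplication by $i$ has eigenvalues $\pm i$.

Split $\mathcal H$ into the central site, the remaining FF components and the remaining SH components, labelled $0,1,2$. By (2) and Theorem 1, the blocks of $M_0$ are

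$$
\begin{gathered}
M_{00}=M_{00}^{(0)}+O(h^2),\qquad M_{01},M_{10}=O(h),\qquad M_{02},M_{20}=O(h^2),\\
M_{11}=\Lambda_1+O(h^2),\qquad M_{12},M_{21}=iU_n+O(h^3),\qquad M_{22}=\Lambda_2+4i\gamma_2U_n^2+O(h^4).
\end{gathered}
$$

All remainders are localized. By Section 4.1, $M_{00}^{(0)}$ has eigenvalues $-1,-1,\pm i\omega_0$. From (5),

$$
U_1=\tfrac12hA+O(h^3),\qquad U_1^2=-2Bc+O(h^4),\qquad V_1=-2B^2c/A^2+O(h^4).\tag{10}
$$

Fix a small $\nu_0>0$, independent of $h$. We examine $\lambda-M_0$ for $\operatorname{Re}\lambda>0$ in three regions.

*Near the FF band*, $|\lambda\mp iK|\le\nu_0$. Blocks $0$ and $2$ are uniformly invertible, since $\omega_0\neq K$. The Schur complement on block $1$ is $\lambda-\Lambda_1$ plus a localized $O(h^2)$ term. Since $\rho(\lambda-\Lambda_1)^{-1}\rho=O(h^{-1})$, a Neumann series inverts it, with a weighted bound uniform in $\lambda$.

*Near the SH band*, $|\lambda|\le\nu_0$. Blocks $0$ and $1$ are uniformly invertible, and the inverse on block $1$ is $(iK)^{-1}+O(h+|\lambda|)$. Eliminating them produces the potential $iU_1^2(4\gamma_2+1/K)=icr+O(h^4)$ at $n=\pm1$. The Schur complement on block $2$ is therefore

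$$
\lambda-ic(J_r-2\cos p)+O\big(|c|(h+\nu_0)\big).\tag{11}
$$

Here $J_r$ is $J_0$ with $r$ added to its first diagonal entry, and the remainder is localized and analytic in $\lambda$.

For $\nu=\tau+1/\tau$ with $|\tau|<1$, we have $((\nu-J_0)^{-1})_{11}=\tau$. The rank-one formula for $(\nu-J_r)^{-1}$ thus has denominator $1-r\tau$. If $|r|<1$, the weighted resolvent of $J_r$ is uniformly bounded, and a Neumann series inverts (11) for small $\nu_0$ and $h$.

If $|r|>1$, the same holds outside two discs centered at $\pm ic(r+r^{-1}-2\cos p)$, whose radii are a small fixed multiple of $|c|$. By (7), these discs miss both copies of the SH band. The operator Rouché theorem [17] states that an analytic perturbation of an analytic Fredholm family, of relative norm less than one on a contour, preserves the total multiplicity inside. Each disc therefore contains exactly one simple eigenvalue in each parity class.

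*Elsewhere*, $M_0$ is an $O(h)$ perturbation in operator norm of an operator with spectrum $\{-1,0,\pm iK,\pm i\omega_0\}$. It has one simple eigenvalue near each of $\pm i\omega_0$, and a bounded resolvent away from them.

Let $\Sigma$ be the set of eigenvalues just found, which we call the internal modes. By reversibility, the spectrum of $L$ in each parity class is invariant under $\lambda\mapsto-\lambda^*$. Each eigenvalue in $\Sigma$ is alone in its disc and parity class, so it is imaginary. The frequencies are one value near $\omega_0$ and, if $|r|>1$, two nearly equal values of order $h^2$. Hence no three elements of $\Sigma$ satisfy $\lambda_1=\lambda_2+\lambda_3$. We have shown:

**Lemma 1.** *Under (7), for small $h$, the spectrum of $L$ is imaginary. The set $\Sigma$ consists of nonzero semisimple eigenvalues, of total multiplicity $2$ or $6$, with no relation $\lambda_1=\lambda_2+\lambda_3$. The function $\rho(\lambda-M_0)^{-1}\rho$ is bounded in $\operatorname{Re}\lambda>0$ outside any neighborhood of $\Sigma$.*

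Let $P$ and $P_0$ be the spectral projections of $L$ and $M_0$ for $\Sigma$. The left and right eigenvectors decay exponentially, because $\Sigma$ misses the spectrum of $\Lambda$. If $\phi$ is a left eigenvector of $L$ for $\lambda\in\Sigma$, then $\phi(iS\Phi)=0$, and $\phi-\phi(\chi)m/(1+\lambda)$ is a left eigenvector of $M_0$. Consequently, for $\rho x\in\mathcal H$,

$$
Px=0\ \text{ and }\ m(x)=0\quad\Longrightarrow\quad P_0x=0.\tag{12}
$$

Put $M=M_0-P_0$, which moves $\Sigma$ to $\Sigma-1$. Then $\rho(\lambda-M)^{-1}\rho$ is bounded on the whole right half-plane. The operators $W_0=M_0-\Lambda_0$ and $W=M-\Lambda_0$ are localized. It follows that, uniformly in $T$,

$$
w(z)=g(z)+\int_0^ze^{(z-t)\Lambda_0}Ww(t)\,dt\quad\Longrightarrow\quad\|\rho w\|_{L^2(0,T)}\le C\|\rho g\|_{L^2(0,T)}.\tag{13}
$$

Indeed, extend $g$ by zero beyond $T$. The unique solution of this Volterra equation has Laplace transform $\hat g+(\lambda-M)^{-1}W\hat g$, and the Paley–Wiener theorem gives (13).

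### 4.4. The radiation coefficient

The vector $x_\lambda=(\lambda-M_0)^{-1}\chi$ solves $x_\lambda=(\lambda-\Lambda_0)^{-1}(W_0x_\lambda+\chi)$. As $\lambda\downarrow0$, the operator $I-\rho(\lambda-\Lambda_0)^{-1}W_0\rho^{-1}$ converges in norm by (8), and its inverse stays bounded by Lemma 1. Hence $\rho x_\lambda$ has a limit $\rho\Psi$, and $\Psi$ is even. Applying $m$ and the left eigenvectors of $L$ to $(\lambda-M_0)x_\lambda=\chi$, we find

$$
m(\Psi)=1,\qquad P\Psi=0,\qquad\Psi=\int_0^\infty e^{t\Lambda_0}f\,dt,\qquad f:=W_0\Psi+\chi.\tag{14}
$$

Let a superscript $e$ denote restriction to $n\ne0$, and define

$$
\Gamma=2\langle f^e,\Psi\rangle.
$$

To evaluate $\Gamma$, write $\Psi=(u,v)$. The source term in the reduced equation (11) is $O(h^2)$. Thus $\rho v^e=O(1)$, $u^e=O(h)$, and

$$
(u_0,v_0)=-(M_{00}^{(0)})^{-1}\chi+O(h^2)=(A_E,B_E)+k_E(iA,2iB)+O(h^2).
$$

The last equality holds because the one-site linearization maps $(A_E,B_E)$ to $k_E(iA,2iB)$. The FF equation at $n=1$ now gives

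$$
u_1=U_1\left[u_0/A+(v_1-k_E)/K\right]+O(h^2).
$$

Up to a localized $O(h^3)$ term, the SH part of $f^e$ is supported at $n=\pm1$. By (10), its value there is

$$
i\left[cv_0+U_1u_1+4\gamma_2U_1^2v_1-2k_EV_1\right]=ic(\sigma+rv_1)+O(h^3).
$$

By (14) and the formula for $((\nu-J_0)^{-1})_{11}$, we get $v_1=e^{\pm ip}(\sigma+rv_1)+O(h)$, where the sign is that of $c$. The FF part contributes nothing to $\Gamma$, since $\Lambda_1$ is invertible and skew-adjoint. Summing over both half-lattices yields

$$
\Gamma=4|\delta|D\left[\frac{\sigma^2\sin p}{1-2r\cos p+r^2}+O(h)\right]>0.\tag{15}
$$

## 5. The nonlinear radiation

From now on $h$ is fixed. Constants in $O(\cdot)$ and $\lesssim$ may depend on $\Phi$, but not on the solution or on $T$.

Write a solution of (2) as

$$
\psi=e^{i\theta S}(\Phi+\eta),\qquad\zeta=P\eta,\qquad\xi=\eta-\zeta.
$$

The phase is defined globally by the differential equation $\theta'=\ell(\xi)$, $\theta(0)=0$. Put $m(z)=m(\eta)=m(\xi)$ and $w=\xi-m\Psi$. Then

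$$
\zeta'=L\zeta+PR,\qquad m'=m(R),\qquad\xi'=M_0\xi+m\chi+(I-P)R,\tag{16}
$$

where

$$
R=Q(\eta,\eta)+N_3(\eta)-i\theta'S\eta,\qquad Q=\tfrac12F''(\Phi).
$$

Suppose $\|\eta\|\le1$. Since $\Phi$ and the internal modes decay exponentially,

$$
\begin{gathered}
(I-P)R=-i\theta'S\xi+N_2(\xi)+N_3(\xi)+g,\\
\|\rho^{-1}g\|+\|PR\|+|m'|\lesssim(\|\rho\xi\|+\|\zeta\|)^2.
\end{gathered}\tag{17}
$$

### 5.1. Removal of the quadratic term

The three-wave mismatch is

$$
\mathcal D(p_1,p_2)=2K-hK(\cos p_1+\cos p_2)+2c\,[\cos(p_1+p_2)-\cos p].
$$

It does not vanish for small $h$. We define a symmetric real-bilinear map $\Theta$ by Fourier multipliers. The SH component of $\Theta(\psi,\psi)$ is $u^2$ with multiplier $1/(2\mathcal D)$, the two factors having wavenumbers $p_1$ and $p_2$. Its FF component is $u^*v$ with multiplier $-1/\mathcal D$, where $u$ and $v$ have wavenumbers $p_1$ and $p_1+p_2$. Then

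$$
\Lambda\Theta(\xi,\xi)-2\Theta(\xi,\Lambda\xi)=N_2(\xi),\qquad 2\Theta(\xi,iS\xi)=iS\Theta(\xi,\xi).
$$

The multipliers are analytic, so their kernels decay exponentially. Hence

$$
\|\rho^j\Theta(x,\tilde x)\|\lesssim\|x\|_{\ell^\infty}\|\rho^j\tilde x\|,\qquad j=0,\pm1,
$$

and the same holds with $\ell^\infty$ norms throughout.

Let $x=\xi+\Theta(\xi,\xi)$. By (12) and (14), $W_0\xi+m\chi=mf+Ww$. Equations (16) and (17) therefore give

$$
x'=(\Lambda_0-i\theta'S)x+mf+Ww+g_1+g_2,\tag{18}
$$

where

$$
\begin{aligned}
g_1&=g+(\Lambda-\Lambda_0)\Theta(\xi,\xi)+2\Theta\big(\xi,(M_0-\Lambda)\xi+m\chi+g\big),\\
g_2&=N_3(\xi)+2\Theta\big(\xi,N_2(\xi)+N_3(\xi)\big).
\end{aligned}
$$

These terms satisfy $\|\rho^{-1}g_1\|\lesssim\|\eta\|\,\|\rho\xi\|+\|\zeta\|^2$ and $\|g_2\|\lesssim\|\xi\|_{\ell^\infty}^2\|\xi\|$.

### 5.2. The radiated norm

On $[0,T]$, set $X=\|m\|_{L^2}$ and $Y=\|\xi\|_T+\sup\|\zeta\|$, and define

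$$
Z=\|\eta(0)\|+Y^2+\|\zeta\|_{L^4}^2+\int_0^T\|\xi\|_{\ell^\infty}^2\|\xi\|\,dz,\qquad Z_1=Z+\sqrt{YZ}.
$$

Each of $X$, $\sup|\theta'|$ and $\|\rho w\|_{L^2}$ is $O(Y)$. Each of $|m(0)|$, $\|m'\|_{L^2}$ and $\|x-\xi\|_T$ is $O(Z)$. Let

$$
\mathcal G(z,t)=e^{(z-t)\Lambda_0}e^{-i(\theta(z)-\theta(t))S},\qquad x_1(z)=\int_0^z\mathcal G(z,t)\,m(t)f\,dt.
$$

By (9) and (18),

$$
\Big\|\xi-x_1-\int_0^z\mathcal G(z,t)Ww\,dt\Big\|_T\lesssim Z.\tag{19}
$$

We make two replacements in the weighted norm $\|\rho\,\cdot\|_{L^2}$. Both use (8) and the identity $\int_0^\infty t^{-3/2}\min(a,bt)\,dt=4\sqrt{ab}$.

First, we replace $\mathcal G(z,t)$ by $e^{(z-t)\Lambda_0}$. At lag $t$ this changes the weighted kernel by $O((1+t)^{-3/2}\min(1,Yt))$. The resulting error in $x_1$, and in the integral in (19), is $O(Y^{3/2})=O(Z_1)$.

Second, extend $m$ by zero to $z<0$. Then

$$
\|m-m(\cdot-t)\|_{L^2(0,T)}\le\min\left(2X,\ t\|m'\|_{L^2}+t^{1/2}|m(0)|\right)\lesssim\min\big(Y,(1+t)Z\big).
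$$

So replacing $m(z-t)$ by $m(z)$ in $\int_0^\infty e^{t\Lambda_0}m(z-t)f\,dt$ also costs $O(Z_1)$. By (14),

$$
\|\rho(x_1-m\Psi)\|_{L^2}\lesssim Z_1.\tag{20}
$$

Equations (19) and (20) show that $w$ solves the Volterra equation in (13) with a source of size $O(Z_1)$. Using (13), and then (9) in (19), we obtain

$$
\|\rho w\|_{L^2}+\|\xi-x_1\|_T\lesssim Z_1,\qquad\|\xi\|_T\lesssim X+Z_1.\tag{21}
$$

Next, $\sup m^2\le m(0)^2+2X\|m'\|_{L^2}\lesssim Z_1^2$, so (8) gives $\sup\|\rho x_1\|\lesssim Z_1$. Away from $n=0$ the propagator $\mathcal G$ is isometric. Hence, by (20),

$$
\|x_1^e(T)\|^2=2\int_0^Tm\,\langle f^e,x_1\rangle\,dz=\Gamma X^2+O(XZ_1).
$$

Together with (21), this gives

$$
\|\xi(T)\|^2=\Gamma X^2+O(YZ_1+Z_1^2),\qquad\|\rho\xi(T)\|\lesssim Z_1.\tag{22}
$$

To close the estimates, fix $\varepsilon>0$ and define

$$
y(z)=\varepsilon+\Gamma\int_0^zm^2\,dt,\qquad I_\tau=\{z\in[0,T]:\tau\le y(z)\le2\tau\}.
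$$

Assume on $[0,T]$ that

$$
\|\eta(0)\|\le\varepsilon^{3/4},\qquad\|\zeta\|\le y^{3/4},\qquad y\le y_0,\qquad|I_\tau|\le\tau^{-9/8}\ \text{ for all }\tau>0.\tag{23}
$$

Regard $Y,Z,Z_1$ as functions of the endpoint, and suppose that $Y\le C_1y^{1/2}$ up to some point. Hölder's inequality gives, up to that point,

$$
\int_{I_\tau}\|\zeta\|^4\,dz\lesssim\tau^{15/8},\qquad\int_{I_\tau}\|\xi\|_{\ell^\infty}^2\|\xi\|\,dz\lesssim|I_\tau|^{2/3}C_1^3\tau^{3/2}\le C_1^3\tau^{3/4}.
$$

Summing over dyadic $\tau$ yields $Z\le C(C_1)y^{3/4}$ and $Z_1\le C(C_1)y^{5/8}$. By (21),

$$
Y\le C_2y^{1/2}+C(C_1)y^{5/8},
$$

where $C_2$ does not depend on $C_1$. For $C_1=2C_2$ and small $y_0$, this improves the supposed bound. That bound holds at $z=0$, so by continuity it holds on all of $[0,T]$. Substituting in (21) and (22) proves:

**Lemma 2.** *There is $y_0>0$ such that (23) implies, for $0\le z\le T$,*

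$$
\|\eta(z)\|^2=\Gamma\int_0^zm^2\,dt+O(y^{9/8}),\qquad\|\rho\eta(z)\|+\|\rho w\|_{L^2(0,z)}\lesssim y^{5/8}.
$$

## 6. Semi-stability

We consider initial data satisfying

$$
\mu:=E(\psi(0))-E(\Phi),\qquad\varepsilon:=|\mu|>0,\qquad\|\psi(0)-\Phi\|\le\varepsilon^{4/5}.\tag{24}
$$

This includes $\Phi+t\phi$ for every $\phi\in\mathcal H$ with $\langle\Phi,\phi\rangle\ne0$ and all small $t\neq0$. The distance to the soliton and the excess norm that it keeps are

$$
d(z)=\min_\vartheta\|\psi(z)-e^{i\vartheta S}\Phi\|,\qquad\mathcal E(z)=\mu-d(z)^2.
$$

The vectors $b=(e^{i\vartheta S}-I)\Phi$ satisfy $\|\rho^{-1}b\|\lesssim\|b\|$. Expanding $\|\eta-b\|^2$ therefore gives $d^2=\|\eta\|^2+O(\|\rho\eta\|^2)$. Norm conservation reads $m=\mu-\|\eta\|^2$. Under (23), Lemma 2 yields

$$
m=\mu-\Gamma\int_0^zm^2\,dt+O(y^{9/8}),\qquad\mathcal E=m+O(y^{5/4}).\tag{25}
$$

It remains to verify (23), and for this we must control the internal modes. Substitute $\eta=\zeta+m\Psi+w$ in the first equation of (16), and let $\Omega=L|_{\operatorname{Ran}P}$. By Lemma 1, the terms of type $\zeta^2$ and $m^2$ are nonresonant. A Poincaré change of variables, which adds to $\zeta$ a quadratic polynomial in $(\zeta,m)$, therefore gives

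$$
\tilde\zeta'=(\Omega+m\mathcal B)\tilde\zeta+\mathcal R,\qquad
\|\mathcal R\|\lesssim(\|\zeta\|+|m|)\|\rho w\|+\|\rho w\|^2+(\|\zeta\|+|m|)^3.\tag{26}
$$

Here we used the bound on $m'$ in (17). The matrix $\mathcal B$ is the mean over $t\in\mathbb R$ of $e^{-t\Omega}\mathcal B_0e^{t\Omega}$, where

$$
\mathcal B_0\zeta=P\left[2Q(\Psi,\zeta)-i\ell(\Psi)S\zeta\right].
$$

It commutes with $\Omega$, so the propagator of (26) is

$$
\mathcal U(z,t)=e^{(z-t)\Omega}\exp\Big(\mathcal B\int_t^zm\Big),
$$

and the first factor is uniformly bounded. Fix $\alpha\in(\frac34,\frac45)$ which is not the real part of an eigenvalue of $-\mathcal B/\Gamma$. A small $\kappa\in(0,\frac1{16})$ will be chosen below.

### 6.1. The case of $\mu>0$

Put $\tilde m=\mu-\Gamma\int_0^zm^2\,dt=2\varepsilon-y$. Let $T\le\varepsilon^{-1-\kappa}$ be maximal such that $\|\zeta\|\le\varepsilon^\alpha$ and $\tilde m\ge\varepsilon^{17/16}$ on $[0,T]$. Then $\varepsilon\le y\le2\varepsilon$, and (23) holds for small $\varepsilon$.

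By (25), $m=\tilde m(1+O(\varepsilon^{1/16}))$. Since $\tilde m'=-\Gamma m^2$, it follows that

$$
1/\tilde m=(1/\mu+\Gamma z)\left(1+O(\varepsilon^{1/16})\right).\tag{27}
$$

Thus $\tilde m\gtrsim\varepsilon^{1+\kappa}$, which improves the assumed lower bound. It also follows that $\|\mathcal U\|\lesssim\varepsilon^{-C\kappa}$, with $C$ independent of $\kappa$. Lemma 2 and (26) give

$$
\int_0^T\|\mathcal R\|\,dz\lesssim\varepsilon^{\alpha+5/8}T^{1/2}+\varepsilon^{5/4}+\varepsilon^{3\alpha}T\lesssim\varepsilon^{\alpha+1/8-\kappa}.
$$

For $\kappa$ small enough, Duhamel's formula now yields

$$
\|\zeta\|\lesssim\varepsilon^{-C\kappa}\left(\varepsilon^{4/5}+\varepsilon^{\alpha+1/8-\kappa}\right)=o(\varepsilon^\alpha).\tag{28}
$$

Both bounds are improved, so $T=\varepsilon^{-1-\kappa}$.

### 6.2. The case of $\mu<0$

Fix a small $y_*$, and consider an interval $[0,T]$ on which $\|\zeta\|\le2y^\alpha$ and $y\le2y_*$. Initially $|m+y|<y/2$. While $|m+y|\le y/2$, we have $y'\ge\Gamma y^2/4$, so $|I_\tau|\le2/(\Gamma\tau)$ and (23) holds. Then (25) improves the inequality, which therefore persists. Throughout the interval,

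$$
m=-y\left(1+O(y^{1/8})\right),\qquad y'=\Gamma y^2\left(1+O(y^{1/8})\right).\tag{29}
$$

Integrating (29), and applying Lemma 2 and (26) on each $I_\tau$, we get

$$
\int_t^zm=-\frac1\Gamma\log\frac{y(z)}{y(t)}+O(1),\qquad\int_{I_\tau}\|\mathcal R\|\,dz\lesssim\tau^{\alpha+1/8}.\tag{30}
$$

The constants do not depend on $y_*$. While $y\le\varepsilon^{1-\kappa}$, these bounds give (28) again, after decreasing $\kappa$ if necessary. So (29) holds for all data (24) until $y=\varepsilon^{1-\kappa}$.

To continue up to $y=y_*$, let $\pi_+$ and $\pi_-$ be the spectral projections of $-\mathcal B/\Gamma$ for real parts above and below $\alpha$. By (30),

$$
\|\mathcal U(z,t)\pi_\pm\|\lesssim\Big(\frac{y(z)}{y(t)}\Big)^{\alpha}\ \text{ for }\pm(t-z)\ge0,\qquad\int_0^Ty^{-\alpha}\|\mathcal R\|\,dz\lesssim y_*^{1/8}.\tag{31}
$$

Add to $\psi(0)$ a vector $\zeta_+\in\operatorname{Ran}\pi_+$ with $\|\zeta_+\|\le\varepsilon^\alpha/2$, keeping the original $\mu$. Since $m(\zeta_+)=0$, the norm changes only by $O(\varepsilon^{3/2})$. Thus (25) and (29)–(31) remain valid. Set

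$$
H(z)=\max\Big\{\frac{y(z)}{y_*},\ \sup_{t\le z}\frac{\|\zeta(t)\|}{y(t)^\alpha}\Big\}.
$$

This function is nondecreasing in $z$ and continuous in $(z,\zeta_+)$. It starts below $1$, and by (29) it reaches $2$ within a distance $O(1/\varepsilon)$. With the cutoff $\Xi(H)=\min\{1,\max\{0,2-H\}\}$, consider the continuous map

$$
\zeta_+\longmapsto\zeta_+-\pi_+\tilde\zeta(0)-\int_0^\infty\Xi(H(t))\,\mathcal U(0,t)\pi_+\mathcal R(t)\,dt.
$$

We have $\tilde\zeta(0)=\zeta_++O(\varepsilon^{4/5})$, so by (31) the image has norm $O(\varepsilon^{4/5}+\varepsilon^\alpha y_*^{1/8})$. For small $y_*$ and $\varepsilon$, the map sends the ball $\|\zeta_+\|\le\varepsilon^\alpha/2$ into itself. Brouwer's theorem gives a fixed point.

For this choice of $\zeta_+$, as long as $H(z)\le1$,

$$
\tilde\zeta(z)=\mathcal U(z,0)\pi_-\tilde\zeta(0)+\int_0^z\mathcal U(z,t)\pi_-\mathcal R\,dt-\int_z^\infty\Xi(H)\,\mathcal U(z,t)\pi_+\mathcal R\,dt.
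$$

By (31), $\|\zeta\|\le Cy^\alpha(\varepsilon^{4/5-\alpha}+y_*^{1/8})<y^\alpha/2$. Hence $H$ can reach $1$ only through $y=y_*$. Integrating (29) shows that this happens at $z_*=1/(\Gamma\varepsilon)+O(\varepsilon^{-7/8})$.

Finally, suppose $\gamma_1=2\gamma_2$. Then $L$, $2Q(\Psi,\cdot)$ and $iS$ are Hamiltonian operators, and $P$ is a symplectic projection. So $\mathcal B$ is Hamiltonian. It commutes with $\Omega$ and with parity, and therefore preserves the symplectic plane of each simple pair of eigenvalues. On such a plane it has zero trace and commutes with $\Omega$, so it is a multiple of $\Omega$. Its spectrum is thus imaginary, and $\pi_+=0$.

Together with Lemma 1 and (25), this establishes our main result.

**Theorem 3.** *Let $\Phi$ be the ES of Theorem 1, assume (7), and let $h$ be sufficiently small. Then $\Phi$ is spectrally stable. With $\Gamma>0$ as in (15), there are $\kappa,y_*,\varepsilon_0>0$ such that the following holds for all data (24) with $\varepsilon<\varepsilon_0$.*

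*(i) If $\mu>0$, then*

$$
\mathcal E(z)=\frac{\mu}{1+\Gamma\mu z}\left(1+O(\varepsilon^{1/16})\right)\qquad\text{for }0\le z\le\varepsilon^{-1-\kappa}.
$$

*In particular, $d(z)^2\le\mu$ on this interval.*

*(ii) If $\mu<0$, there is an increasing function $y$ with $y(0)=\varepsilon$ such that*

$$
\mathcal E=-y\left(1+O(y^{1/8})\right),\qquad y'=\Gamma y^2\left(1+O(y^{1/8})\right)
$$

*until $y$ reaches $\varepsilon^{1-\kappa}$.*

*(iii) If $\mu<0$, one can add to $\psi(0)$ a combination $\zeta_+$ of internal modes, with $\|\zeta_+\|\le\varepsilon^{3/4}$, so that (ii) holds until $y=y_*$. Then*

$$
d(z_*)^2\ge\frac{y_*}2\qquad\text{at}\qquad z_*=\frac{1+O(\varepsilon^{1/8})}{\Gamma|\mu|}.
$$

*Hence $\Phi$ is orbitally unstable. If $\gamma_1=2\gamma_2$, one can always take $\zeta_+=0$.*

## 7. Conclusions

We have proved that the fundamental discrete ESs of [7] exist in the full lattice, on a hypersurface that extends to the anti-continuum limit. The purely quadratic lattice has ESs as well. For the fundamental solitons we have justified the semi-stability law proposed in [1, 2], for square-summable perturbations without any symmetry, and computed its coefficient.

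In the regime of Theorem 3, the narrow ESs have a purely imaginary spectrum, as observed in [8], but they are not nonlinearly stable. This need not conflict with the simulations there, whose parameter values we do not claim to cover. The coefficient $\Gamma$ is of order $h^2$, so the instability is slow, and leaving a small neighborhood need not destroy localization.

Several questions remain open. The threshold for $h$ is not explicit, so broad solitons are not covered. The relaxation for $\mu>0$ is proved over the long but finite distance $\mu^{-1-\kappa}$, and not for all $z$. We have not treated the case where the last condition in (7) fails, in which an internal mode resonates with the SH band, or the stability of the solitons of Theorem 2.
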